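# The magnetic Dirichlet-to-Neumann operator in a strong field: expansion to all orders and strong diamagnetism for planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Nicoleau found two terms of the strong-field expansion of the lowest magnetic Steklov eigenvalue of the disk. For every smooth bounded planar domain, we expand the whole magnetic Dirichlet-to-Neumann operator to all orders in operator norm, with three terms in closed form. For the disk this gives a complete expansion with an explicit oscillating third term. For general domains it gives the low eigenvalues up to $O(B^{-5/8})$. We then prove that the lowest eigenvalue of every smooth bounded planar domain is strictly increasing for large fields.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be bounded and connected, with $C^\infty$ boundary. It may have holes. For $B\ge1$ put

$$A_0=\tfrac12(-x_2,x_1),\qquad D=\nabla-iBA_0,\qquad H=-D\cdot D,\qquad Q_B(u)=\int_\Omega|Du|^2 .$$

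Let $E\varphi$ be the solution of $Hu=0$ with boundary value $\varphi$, and let $\nu$ be the outer normal. The Dirichlet-to-Neumann operator $\Lambda\varphi=D_\nu E\varphi$ is self-adjoint on $L^2(\partial\Omega)$, with smooth eigenfunctions and eigenvalues $\lambda_1(B)\le\lambda_2(B)\le\cdots$. We have $\lambda_1(B)=\min Q_B(u)/\|u\|^2_{L^2(\partial\Omega)}$.

Let $\kappa$ be the curvature of $\partial\Omega$, positive for a disk. Let $-\alpha=-0.76495\ldots$ be the negative zero of the parabolic cylinder function of index $1/2$, and set

$$a=\frac{\alpha}{\sqrt2},\qquad c_1=\frac{a^2+1}{3},\qquad c_2=\frac{a(2a^2+5)}{36},\qquad \gamma=\frac{2a^2-1}{6}.$$

### Previous results

- For the unit disk, Helffer and Nicoleau [HN, Theorem 1.1] proved $\lambda_1=a\sqrt B-c_1+O(B^{-1/2})$. Their parameter is $b=B/2$. They also showed that the crossing points of the eigenvalue branches have a full expansion and that $\lambda_1$ is strictly increasing. They conjectured monotonicity ("strong diamagnetism") for all domains [HN, Conjecture 6.3].
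- For general domains, Helffer, Kachmar and Nicoleau [HKN1] proved $\lambda_j=a\sqrt B-c_1\kappa_{\max}+o(1)$ for fixed $j$. When $\kappa$ has a unique nondegenerate maximum, they reach precision $o(B^{-1/4})$, using the reduction of the Robin Laplacian to the boundary in [FLRV].
- For the exterior of the disk, [HKN2] improves [HN2] by a third term along suitable sequences of fields. Its constants are expressed through the resolvent of a model operator.

Leading-order results for variable fields are in [HKN1, Sh], and the limit $j\to\infty$ at fixed field is treated in [CS]. For the magnetic *Neumann* Laplacian, monotonicity is known for large fields [FH], and for all fields in the disk [LS]. I know of no monotonicity theorem for the Steklov eigenvalue $\lambda_1$ on general domains.

### New results

Orient $\partial\Omega$ so that $\Omega$ is on the left, with arclength $s$ and unit tangent $\mathbf t$. Put

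$$\varepsilon=B^{-1/2},\qquad P=-i\partial_s-BA_0\cdot\mathbf t,\qquad X=-\varepsilon P .$$

Let $F(\xi,\tau)$ be the solution of $\partial_\tau^2F=(\tau-\xi)^2F$ that decays as $\tau\to+\infty$ and has $F(\xi,0)=1$. Define $f(\xi)=-\partial_\tau F(\xi,0)$ and

$$f_1=\frac{\xi^2f'-\xi f-1}{3},\qquad f_2=\frac{\xi^4f''+3\xi^3f'-3\xi^2f-2\xi}{18}.\tag{1.1}$$

Write $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Let $S^\mu$ be the class of smooth $g$ with $|g^{(j)}(\xi)|\le C_j\langle\xi\rangle^{\mu-j}$ for all $j$.

**Theorem 1 (the operator).** There are operators $L_k$ such that, in operator norm on $L^2(\partial\Omega)$,

$$\Big\|\langle X\rangle^N\Big(\varepsilon\Lambda-\sum_{k=0}^N\varepsilon^kL_k\Big)\Big\|\le C_N\,\varepsilon^{N+1}\qquad(N\ge0).\tag{1.2}$$

Each $L_k$ is a finite sum of terms $g(X)\beta$, where $g\in S^{1-k}$ and $\beta$ is a polynomial in $\kappa$ and its derivatives. The symbols and polynomials do not depend on $B$ or $\Omega$. Moreover $L_0=f(X)$, and

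$$\Big\|\Lambda-\Big(\sqrt B\,f(X)+\frac{\kappa f_1(X)+f_1(X)\kappa}{2}+\frac{\kappa f_2(X)\kappa}{\sqrt B}\Big)\Big\|\le \frac CB.\tag{1.3}$$

By the min-max principle, the explicit operator in (1.3) gives every eigenvalue $\lambda_j$ up to $C/B$, uniformly in $j$.

**Theorem 2 (the disk).** Let $\Omega$ be the unit disk, and let $\vartheta$ be the fractional part of $B/2-a\sqrt B+\gamma$. There are polynomials $\pi_k$ with coefficients in $\mathbb Q[a]$, starting with $\pi_1(\delta)=a\delta^2-c_2$, such that for every $N\geq1$

$$\lambda_1=a\sqrt B-c_1+\min_{\delta\in\{\vartheta,\,\vartheta-1\}}\sum_{k=1}^N\pi_k(\delta)B^{-k/2}+O\big(B^{-(N+1)/2}\big).$$

In the notation of [HN], the case $N=1$ reads

$$\lambda^{DN}(b)=\alpha\sqrt b-\frac{\alpha^2+2}{6}+\frac{\alpha}{2\sqrt b}\left[\operatorname{dist}\Big(b-\alpha\sqrt b+\frac{\alpha^2-1}{6},\,\mathbb Z\Big)^2-\frac{\alpha^2+5}{36}\right]+O(b^{-1}).$$

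**Theorem 3 (low eigenvalues).** For any $\Omega$, let $\mu_j$ be the eigenvalues of the operator

$$\mathfrak h=a\varepsilon\,(P+a\sqrt B-\gamma\kappa)^2+c_1(\kappa_{\max}-\kappa)-c_2\varepsilon\kappa^2$$

on $L^2(\partial\Omega)$. For every fixed $j$,

$$\lambda_j=a\sqrt B-c_1\kappa_{\max}+\mu_j+O(B^{-5/8}).\tag{1.4}$$

Furthermore:

(a) One always has $-CB^{-1/2}\le\mu_j\le C_jB^{-1/4}$.

(b) Suppose $\kappa$ has a unique maximum, near which $\kappa_{\max}-\kappa\sim ks^{2m}$ with $k>0$. Then $\mu_j\sim e_j\,(a^mc_1k)^{1/(m+1)}B^{-m/(2m+2)}$, where $e_j$ is the $j$-th eigenvalue of $-\partial_x^2+x^{2m}$ on $\mathbb R$.

(c) Suppose $\{\kappa=\kappa_{\max}\}$ is a single arc of length $\ell>0$, not a whole component. Then $\mu_j=\big(a\pi^2j^2\ell^{-2}-c_2\kappa_{\max}^2+o(1)\big)B^{-1/2}$.

Thus the remainder $o(1)$ of [HKN1] is always $O(B^{-1/4})$. This is sharp by the previously known case $m=1$ of (b).

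**Theorem 4 (strong diamagnetism).** For every $\Omega$ there is $B_0$ such that $\lambda_1$ is strictly increasing on $[B_0,\infty)$. Unless the outer boundary is a circle of curvature $\kappa_{\max}$,

$$\lambda_1'(B)=\tfrac a2B^{-1/2}+O(B^{-9/16})$$

wherever the derivative exists. The threshold cannot be removed: $\lambda_1$ is not monotone on a sufficiently thin annulus.

So Conjecture 6.3 of [HN] is false as stated, but true for large fields in every smooth bounded planar domain. I do not decide whether it holds at all field strengths in simply connected domains.

Below, $C$ and $c$ are positive constants independent of $B$. From Section 3 on, $B$ is large.

## 2. The operator expansion

### 2.1 Preliminaries

The standard bound $Q_B(v)\ge B\|v\|^2$ on $H^1_0(\Omega)$ gives

$$\|v\|_{L^2(\Omega)}\le\varepsilon^2\|Hv\|_{L^2(\Omega)}\qquad(v\in H^2\cap H_0^1).\tag{2.1}$$

For smooth $\beta(s)$ we have $[X,\beta]=i\varepsilon\beta'$. Expand $\beta$ in a Fourier series on each component and use $g(X)e^{iks}=e^{iks}g(X-\varepsilon k)$. For Lipschitz $g$ this gives

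$$\|[g(X),\beta]\|\le C\varepsilon,\qquad\|[g(X),[g(X),\beta]]\|\le C\varepsilon^2 .\tag{2.2}$$

Up to normalisation, $F$ depends only on $\tau-\xi$. Hence

$$f'=\xi^2-f^2 .$$

Also $f=\int_0^\infty\big((\partial_\tau F)^2+(\tau-\xi)^2F^2\big)\,d\tau>0$. The trace inequality on $[0,1/|\xi|]$ then gives $f\ge c|\xi|$ for $|\xi|\ge2$.

At a critical point, $f=|\xi|$ and $f''=2\xi$. So negative critical points are strict maxima and positive ones are strict minima. Since $f\to\infty$ at both ends, there is exactly one critical point. The minimum value is $a$ by [HN, Proposition 3.1]. Therefore $f(a)=a$, $f'(a)=0$, $f''(a)=2a$, and

$$\omega(\xi):=f(\xi)-a\ge c\min\big(|\xi-a|^2,|\xi-a|\big).\tag{2.3}$$

### 2.2 The half-line problem

We use kernels modelled on Boutet de Monvel's Poisson operators [BdM]. Let $\mathcal K^\mu$ be the class of smooth functions $G(\xi,\tau)$ on $\mathbb R\times[0,\infty)$ with

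$$\|\tau^k\partial_\tau^l\partial_\xi^jG(\xi,\cdot)\|_{L^2(0,\infty)}\le C_{klj}\langle\xi\rangle^{\mu-k+l-j-1/2}\qquad\text{for all }k,l,j.$$

Multiplication by $\tau$ lowers the order $\mu$ by one, while $\xi$ and $\partial_\tau$ raise it by one. Since $|G(\xi,0)|^2\le2\|G\|\|\partial_\tau G\|$, the trace at $\tau=0$ lies in $S^\mu$. Put $\mathcal L_0=-\partial_\tau^2+(\tau-\xi)^2$.

**Lemma 5.** If $G\in\mathcal K^\mu$, the decaying solution of $\mathcal L_0w=G$, $w(\xi,0)=0$, lies in $\mathcal K^{\mu-2}$. Also $F\in\mathcal K^0$.

*Proof.* By variation of constants, $w$ is smooth in $\xi$ with values in the Schwartz space of the half-line. Only the dependence on $\xi$ is at issue. Put

$$n_k=\|\tau^kw\|,\qquad g_k=\|\tau^kG\|,\qquad E_k^2=\|\partial_\tau(\tau^kw)\|^2+\|(\tau-\xi)\tau^kw\|^2 .$$

The harmonic oscillator bound and integration by parts give

$$n_k^2\le E_k^2\le k^2n_{k-1}^2+g_kn_k .$$

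In particular $n_{k+1}\le(k+1)n_k+g_{k+1}$. Since $\langle\xi\rangle\le1+|\tau-\xi|+\tau$, we get $\langle\xi\rangle n_k\le(k+3)E_k+g_{k+1}$. Insert $E_k\le kn_{k-1}+(g_kn_k)^{1/2}$ and absorb $n_k$:

$$\langle\xi\rangle n_k+E_k\le C_k\big(kn_{k-1}+\langle\xi\rangle^{-1}g_k+g_{k+1}\big).$$

By induction on $k$, the right side is $O(\langle\xi\rangle^{\mu-k-3/2})$. This proves the estimates with $j=0$ and $l\le1$. The differential equation gives those with $l\ge2$. The estimates with $j\ge1$ follow by induction from

$$\mathcal L_0\partial_\xi^jw=\partial_\xi^jG+2j(\tau-\xi)\partial_\xi^{j-1}w-j(j-1)\partial_\xi^{j-2}w .$$

Finally, $F=e^{-\langle\xi\rangle\tau}-w$ for the choice $G=\mathcal L_0e^{-\langle\xi\rangle\tau}\in\mathcal K^2$. ∎

### 2.3 Proof of Theorem 1

Let $t$ be the distance to $\partial\Omega$, and work in a collar $t<t_0$ where $|\kappa|t\le\frac12$. Remove the normal component of the potential by a gauge factor equal to $1$ on $\partial\Omega$. The tangential covariant momentum becomes $P+B(t-\kappa t^2/2)$. Set

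$$t=\varepsilon\tau,\qquad \mathfrak m=1-\varepsilon\kappa\tau,\qquad W=X-\tau+\varepsilon\kappa\tau^2/2 .$$

Then $dx=\varepsilon\mathfrak m\,d\tau\,ds$, on the boundary $\varepsilon D_\nu=-\partial_\tau$, and

$$\varepsilon^2\mathfrak mH=\mathcal L:=-\partial_\tau\mathfrak m\,\partial_\tau+W\mathfrak m^{-1}W .$$

Let $\mathcal A^\mu$ consist of finite sums $U=\sum\beta_i(s)G_i(\xi,\tau)$, with $G_i\in\mathcal K^\mu$ and $\beta_i$ a polynomial in $\kappa$ and its derivatives. Put $\operatorname{Op}(U)=\sum\beta_iG_i(X,\tau)$. Then

$$X\operatorname{Op}(U)=\operatorname{Op}\big((\xi+i\varepsilon\partial_s)U\big).$$

Expanding $\mathfrak m^{-1}$, we see that $\mathcal L$ acts on kernels as a formal series $\sum\varepsilon^k\mathcal L_k$. Each factor $\varepsilon$ either comes with a factor $\tau$ or replaces a factor $\xi$ by $i\partial_s$. Hence $\mathcal L_k$ maps $\mathcal A^\mu$ to $\mathcal A^{\mu+2-k}$.

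By Lemma 5 we can define $U_k\in\mathcal A^{-k}$ by

$$U_0=F,\qquad\mathcal L_0U_k=-\sum_{l=1}^k\mathcal L_lU_{k-l},\qquad U_k|_{\tau=0}=0\quad(k\ge1).$$

Let $L_k$ be the formal adjoint of $\operatorname{Op}(-\partial_\tau U_k|_{\tau=0})$. It has the stated form.

Fix $N\ge1$ and a cutoff $\chi(t)$ supported in the collar and equal to $1$ near $t=0$. For smooth $\varphi$ put

$$u_\varphi=\chi\sum_{k\le N}\varepsilon^k\operatorname{Op}(U_k)\varphi .$$

Write $\mathfrak m^{-1}=\sum_{l\le N}(\varepsilon\kappa\tau)^l+(\varepsilon\kappa\tau)^{N+1}\mathfrak m^{-1}$. Then $\mathcal Lu_\varphi$ is $\varepsilon^{N+1}$ times a finite sum of terms $G(X,\tau)\varphi$ with $G\in\mathcal K^{1-N}$, each multiplied by a uniformly bounded function. This includes the terms with derivatives of $\chi$: they carry a factor $\varepsilon$, and on their support we may insert $1=\varepsilon^N\tau^Nt^{-N}$. By Parseval's identity,

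$$\|u_\varphi\|_{L^2(\Omega)}\le C\varepsilon^{1/2}\|\varphi\|,\qquad\|Hu_\varphi\|_{L^2(\Omega)}\le C\varepsilon^{N-1/2}\|\langle X\rangle^{1-N}\varphi\| .$$

Applying (2.1) to $u_\varphi-E\varphi$ gives

$$\|E\varphi\|_{L^2(\Omega)}\le C\varepsilon^{1/2}\|\varphi\| .\tag{2.4}$$

Green's formula reads $\langle\varphi,\Lambda\psi\rangle-\langle D_\nu u_\varphi,\psi\rangle=\langle Hu_\varphi,E\psi\rangle_{L^2(\Omega)}$. Therefore

$$\Big|\Big\langle\varphi,\Big(\varepsilon\Lambda-\sum_{k\le N}\varepsilon^kL_k\Big)\psi\Big\rangle\Big|\le C\varepsilon^{N+1}\|\langle X\rangle^{1-N}\varphi\|\,\|\psi\| .$$

Use this with $N+1$ in place of $N$. Since $\langle X\rangle^NL_{N+1}$ is uniformly bounded, (1.2) follows.

The recursion shows that $U_1$ is $\kappa$ times a real kernel, and that $U_2$ is a combination of $\kappa^2$ and $i\kappa'$ with real kernels. Let $f_k$ denote the symbol of $L_k$ when $\kappa\equiv1$. Then

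$$L_0=f(X),\qquad L_1=f_1(X)\kappa,\qquad L_2=f_2(X)\kappa^2+i\,g(X)\kappa',$$

with $f_1,f_2,g$ real. Average the expansion with its adjoint. By (2.2), the symmetric part of $L_2$ is $\kappa f_2(X)\kappa+O(\varepsilon)$. This proves (1.3), once we show that $f_1$ and $f_2$ are given by (1.1). We do so next.

## 3. The symbols and the disk

On the unit disk, $e^{in\theta}$ is an eigenfunction with eigenvalue $\sigma_n(B)=v_n'(1)$. Here $v_n$ is the regular solution of

$$(r\partial_r)^2v_n=(n-Br^2/2)^2v_n,\qquad v_n(1)=1 .$$

Put $x=B/2-n$ and $\xi=\varepsilon x$. By (1.2), uniformly in $n$,

$$\varepsilon\sigma_n=\sum_{k\le N}\varepsilon^kf_k(\xi)+O(\varepsilon^{N+1}).\tag{3.1}$$

By scaling, $rv_n'/v_n=\sigma_n(Br^2)$. The differential equation therefore gives

$$2B\sigma_n'=x^2-\sigma_n^2 .\tag{3.2}$$

With $z=x_1+ix_2$, the generator of magnetic translations

$$Z=D_1-iD_2+B\bar z=2\partial_z+B\bar z/2$$

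commutes with $D_1$ and $D_2$. So for $n\ge1$, $v_{n-1}$ is proportional to $v_n'+(n/r+Br/2)v_n$; compare the intertwining operator in [LS]. Taking the logarithmic derivative at $r=1$ gives

$$\sigma_{n-1}-\sigma_n=\frac{(x-\sigma_n)(x+\sigma_n+1)}{B-x+\sigma_n}.\tag{3.3}$$

It follows that the formal series $y=\sum\varepsilon^kf_k(\xi)$ satisfies

$$y'-(\xi^2-y^2)=\varepsilon\,(\xi y'-y+\varepsilon\partial_\varepsilon y),\tag{3.4}$$

$$\frac{y(\xi+\varepsilon)-y(\xi)}{\varepsilon}=\frac{(\xi-y)(\xi+y+\varepsilon)}{1-\varepsilon(\xi-y)} .\tag{3.5}$$

To obtain (3.5), insert (3.1) in (3.3) along a sequence $(n,B)$ with $\xi$ fixed.

To obtain (3.4), fix $n$ and let a dot denote $d/d\sqrt B$. Then $\dot\xi=1-\varepsilon\xi$ and $\dot\varepsilon=-\varepsilon^2$. By (3.2), $y_n=\varepsilon\sigma_n$ satisfies $\dot y_n=\xi^2-y_n^2-\varepsilon y_n$. Integrate this while $\xi$ runs through a given bounded interval, insert (3.1), and let $n\to\infty$. A first nonzero coefficient in the difference of the two sides of (3.4) would have integral zero over every interval, which is impossible.

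**Proof of (1.1).** Put $\mathcal D=\partial_\xi+2f$. By (3.4),

$$\mathcal Df_1=\xi f'-f,\qquad\mathcal Df_2=\xi f_1'-f_1^2 .$$

The homogeneous solution $\exp(-2\int f)$ grows faster than any power as $\xi\to-\infty$. So polynomially bounded solutions are unique. We have

$$\mathcal D1=2f,\qquad\mathcal Df=2\xi^2-f',\qquad\mathcal Df'=2\xi,\qquad\mathcal Df''=2-2f'^2 .$$

Substitution shows that the functions (1.1) solve both equations. In the second one, $18$ times either side equals

$$4\xi^3f''-2\xi^4f'^2+12\xi^2f'-10\xi f+2\xi^4-2 .$$

This completes the proof of Theorem 1. ∎

At $\xi=a$, (1.1) gives

$$f_1(a)=-c_1,\qquad f_1'(a)=2a\gamma,\qquad f_2(a)=a\gamma^2-c_2 .\tag{3.6}$$

**Lemma 6.** Every $f_k$ belongs to the ring $R=\mathbb Q[\xi,f]$.

*Proof.* The ring $R$ is closed under differentiation. Let $k\ge1$ and assume $f_0,\dots,f_{k-1}\in R$. By (3.4), modulo $R$,

$$f_k'\equiv-2ff_k,\qquad f_k''\equiv(4f^2-2f')f_k .$$

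Subtract $\xi^2-y^2$ from both sides of (3.5), use (3.4), and divide by $\varepsilon$. This gives

$$\xi y'-y+\varepsilon\partial_\varepsilon y+\tfrac12y''-(\xi-y)(1+\xi^2-y^2)=\varepsilon\Phi,$$

where $\Phi$ is a power series in $\varepsilon$ with coefficients in $\mathbb Q[\xi,y,y',\dots]$. The coefficient of $\varepsilon^k$ on the right lies in $R$. Modulo $R$, the one on the left is

$$\xi f_k'+(k-1)f_k+\tfrac12f_k''+(1+f')f_k+2f(\xi-f)f_k\equiv kf_k .$$

Hence $f_k\in R$. ∎

**Proof of Theorem 2.** Put $\delta_n=B/2-a\sqrt B+\gamma-n$, so that $\xi=a+\varepsilon(\delta_n-\gamma)$. For bounded $\delta_n$, Taylor expansion of (3.1) gives

$$\sigma_n=a\sqrt B-c_1+\sum_{k=1}^N\pi_k(\delta_n)\varepsilon^k+O(\varepsilon^{N+1}),\qquad\pi_k(\delta)=\sum_{i+l=k+1}\frac{f_i^{(l)}(a)}{l!}(\delta-\gamma)^l .$$

By Lemma 6 and $f(a)=a$, the coefficients lie in $\mathbb Q[a]$. By (3.6), $\pi_1=a\delta^2-c_2$.

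By (2.3), $|f_1+c_1|\le C\sqrt\omega$. So (3.1) gives, for all $n$,

$$\sigma_n\ge a\sqrt B-c_1+\frac{\omega(\xi)}{2\varepsilon}-C\varepsilon .$$

Use this bound when $|\delta_n|$ exceeds a large constant, and the Taylor expansion otherwise. We obtain

$$\sigma_n\ge a\sqrt B-c_1+(a-c_2)\varepsilon-C\varepsilon^2\qquad\text{if }|\delta_n|\ge1 .\tag{3.7}$$

Some $n$ has $|\delta_n|\le\frac12$. Hence the minimum of $\sigma_n$ is attained with $\delta_n\in\{\vartheta,\vartheta-1\}$. ∎

## 4. Proof of Theorem 3

The $L_k$ do not couple different boundary components. So this section applies equally to the compression of $\Lambda$ to any union of components, with $\kappa_{\max}$ taken over that union.

Put $V=c_1(\kappa_{\max}-\kappa)\ge0$. Clearly $\mathfrak h\ge-C\varepsilon$. On an interval of length $\varepsilon^{1/4}$ around a maximum of $\kappa$, we have $V\le C\varepsilon^{1/2}$, and the vector potential in $\mathfrak h$ can be gauged away. Test functions supported there give $\mu_j\le C_j\varepsilon^{1/2}$. This proves (a).

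Let $Y=X-a$. We compare $\mathcal T=\varepsilon\Lambda-a+\varepsilon c_1\kappa_{\max}$ with

$$\mathcal S=\varepsilon\mathfrak h=aY^2+\varepsilon V+\tfrac\varepsilon2f_1'(a)(\kappa Y+Y\kappa)+\varepsilon^2f_2(a)\kappa^2 ,$$

where we used (3.6). By (1.3), (2.2) and Taylor's formula, for $\|\varphi\|=1$,

$$|\langle(\mathcal T-\mathcal S)\varphi,\varphi\rangle|\le C\big(\|Y\varphi\|\|Y^2\varphi\|+\varepsilon\|Y^2\varphi\|+\varepsilon^2\|Y\varphi\|+\varepsilon^3\big).\tag{4.1}$$

The right side is $O(\varepsilon^{9/4})$ if $\|Y^2\varphi\|\le C\varepsilon^{3/2}$.

Both operators have the form

$$\mathcal M=w(X)^2+\varepsilon V+\varepsilon\kappa\,g(X)+O(\varepsilon^2),$$

with $w$ real and Lipschitz and $|g|\le C|w|$. Here $w=\sqrt\omega$ for $\mathcal T$, and $w=\sqrt a\,(\xi-a)$ for $\mathcal S$. In particular $\mathcal M\ge-C\varepsilon^2$. By (2.2),

$$w^2V+Vw^2=2wVw+[w,[w,V]]\ge-C\varepsilon^2 .$$

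Thus $\|w^2\varphi\|^2\le\|(w^2+\varepsilon V)\varphi\|^2+C\varepsilon^3\|\varphi\|^2$. Also $\varepsilon\|\kappa g\varphi\|\le\frac12\|w^2\varphi\|+C\varepsilon^2\|\varphi\|$. Hence

$$\|w(X)^2\varphi\|\le C\big(\|\mathcal M\varphi\|+\varepsilon^{3/2}\|\varphi\|\big).\tag{4.2}$$

Let $t_j$ be the eigenvalues of $\mathcal T$. On the span of the first $j$ eigenfunctions of $\mathcal S$, (a) and (4.2) give $\|Y^2\varphi\|\le C\varepsilon^{3/2}\|\varphi\|$. By (4.1) and min-max, $t_j\le\varepsilon\mu_j+C\varepsilon^{9/4}$.

Conversely, let $\varphi$ be a unit vector in the span of the first $j$ eigenfunctions of $\mathcal T$. The bound just proved and (4.2) give $\|\mathcal T\varphi\|+\|\omega(X)\varphi\|\le C\varepsilon^{3/2}$. Put $\psi=\mathbf 1_{[-1,1]}(Y)\varphi$. By (2.3),

$$\|Y^2\psi\|+\|\varphi-\psi\|+\|\mathcal T(\varphi-\psi)\|\le C\varepsilon^{3/2}.$$

So $\|\psi\|^2=1+O(\varepsilon^3)$ and $\langle\mathcal T\psi,\psi\rangle=\langle\mathcal T\varphi,\varphi\rangle+O(\varepsilon^3)$. Now (4.1) and min-max give $\varepsilon\mu_j\le t_j+C\varepsilon^{9/4}$. This proves (1.4).

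**Removing the flux.** Suppose that $V$ does not vanish identically on any component. Cut each component at a point where $V>0$. Let $\mu_j^D(\varepsilon)$ be the eigenvalues of

$$-a\varepsilon\,\partial_s^2+V-c_2\varepsilon\kappa^2$$

with Dirichlet conditions at the cuts. This operator is gauge equivalent to $\mathfrak h$ with the same conditions. We claim

$$\mu_j\le\mu_j^D\le\mu_j+C\varepsilon^{3/2}.\tag{4.3}$$

The first inequality is min-max. For the second, take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_2=1$ near the cuts, and $\operatorname{supp}\chi_2\subset\{V>0\}$. Let $\varphi$ be a unit vector in the span of the first $j$ eigenfunctions of $\mathfrak h$. By (a), $\int V|\varphi|^2\le C\varepsilon^{1/2}$, so the mass of $\varphi$ on $\operatorname{supp}\chi_2$ is $O(\varepsilon^{1/2})$. The IMS localisation formula gives

$$\mathfrak h[\chi_1\varphi]+\mathfrak h[\chi_2\varphi]\le\mu_j+C\varepsilon^{3/2}.$$

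For small $\varepsilon$ we have $\mathfrak h[\chi_2\varphi]\ge\mu_j\|\chi_2\varphi\|^2$. Min-max applied to the functions $\chi_1\varphi$ proves (4.3).

Part (b) follows from (4.3) by Dirichlet–Neumann bracketing at the ends of an arbitrarily small fixed interval around the maximum, and the scaling $s=(a\varepsilon/(c_1k))^{1/(2m+2)}x$.

By monotone convergence of forms, $\mu_j^D/\varepsilon$ tends to the $j$-th min-max value (possibly $+\infty$) of

$$\int\big(a|\varphi'|^2-c_2\kappa_{\max}^2|\varphi|^2\big)\,ds\quad\text{on }\{\varphi\in H^1:\ \varphi=0\text{ where }V>0\}.\tag{4.4}$$

This proves (c). ∎

## 5. Strong diamagnetism: the main case

Let $u$ be any minimiser for $\lambda=\lambda_1(B)$, with boundary value $\varphi$ of norm one. Put

$$\mathbf j=\operatorname{Im}(\bar uDu),\qquad\dot Q=-2\int_\Omega A_0\cdot\mathbf j .$$

Then $Q_{B+\delta}(u)=\lambda+\delta\dot Q+\delta^2\|A_0u\|^2$. By (2.4),

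$$\lambda_1(B+\delta)\le\lambda_1(B)+\delta\dot Q+C\varepsilon\delta^2 .\tag{5.1}$$

Also $|\dot Q|\le2\lambda^{1/2}\|A_0u\|\le C$. Hence $\lambda_1$ is locally Lipschitz, and $\lambda_1'=\dot Q$ wherever the derivative exists. It suffices to prove $\dot Q>0$ for large $B$.

Suppose that no component has $\kappa\equiv\kappa_{\max}$. We use the finite-difference idea of Fournais and Helffer [FH].

The function $\mu_1^D(\varepsilon)$ is concave, being an infimum of affine functions, and it is $O(\varepsilon^{1/2})$. So its Lipschitz constant on $[\varepsilon/2,2\varepsilon]$ is $O(\varepsilon^{-1/2})$. Changing $B$ by at most $1$ changes $\varepsilon$ by $O(\varepsilon^3)$. By (1.4) and (4.3),

$$\lambda_1(B+\delta)-\lambda_1(B)=\tfrac a2\varepsilon\delta+O(\varepsilon^{5/4})\qquad(|\delta|\le1).$$

Taking $\delta=\pm\varepsilon^{1/8}$ in (5.1) gives $\dot Q=\frac a2\varepsilon+O(\varepsilon^{9/8})$, as claimed.

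## 6. Strong diamagnetism: a disk with holes

Now suppose that some component has $\kappa\equiv\kappa_{\max}$. The outer component has total curvature $2\pi$ and the others have $-2\pi$. So this component is the outer one, and it is a circle.

After a translation and a dilation, $\Omega=\mathbb D\setminus K$, with $K$ compact in the unit disk $\mathbb D$ and $\kappa_{\max}=1$. If $K=\emptyset$, monotonicity is the theorem of [HN] quoted above. Assume $K\neq\emptyset$.

For the disk, the right derivative of $\lambda_1$ vanishes at every crossing point [HN, Section 4.3]. We must therefore find the sign of the very small effect of the holes.

### 6.1 An identity and an inequality

The next lemma holds in every domain. Its proof uses a derivative of the minimiser as a test function, as Jimbo and Sternberg do in Ginzburg–Landau theory [JS].

**Lemma 7.** With $g=(P+\lambda)\varphi$,

$$2B\dot Q=\int_{\partial\Omega}\Big[(x\cdot\nu)\big(|P\varphi|^2-\lambda^2|\varphi|^2\big)+\lambda\,(1-\kappa\,x\cdot\nu)|\varphi|^2\Big]ds,\tag{6.1}$$

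$$2B\dot Q\ge\langle g,\varphi\rangle+B^{-1}\langle(\lambda+\kappa-P)g,g\rangle .\tag{6.2}$$

*Proof.* The tensor $S_{kl}=2\operatorname{Re}(\overline{D_ku}\,D_lu)-\delta_{kl}|Du|^2$ is trace free. From $Hu=0$ and $[D_1,D_2]=-iB$ we get

$$\sum_{k,l}\partial_k(S_{kl}x_l)=4BA_0\cdot\mathbf j .$$

On the boundary, $S_{\nu\nu}=\lambda^2|\varphi|^2-|P\varphi|^2$ and $S_{\nu\mathbf t}=\lambda(|\varphi|^2)'$. The divergence theorem gives

$$2B\dot Q=\int_{\partial\Omega}\Big[(x\cdot\nu)\big(|P\varphi|^2-\lambda^2|\varphi|^2\big)-\lambda\,(x\cdot\mathbf t)(|\varphi|^2)'\Big]ds .\tag{6.3}$$

Since $(x\cdot\mathbf t)'=1-\kappa\,x\cdot\nu$, this is (6.1).

Next regard $\nu$ as a complex number, so that $\mathbf t=i\nu$ and $\nu'=i\kappa\nu$. Let $D_\pm=D_1\pm iD_2$. On the boundary,

$$D_+=\nu(D_\nu-P),\qquad D_-=\bar\nu(D_\nu+P).$$

Thus $D_-u=\bar\nu g$ there. From $D_+D_-u=-Bu$ we get $D_\nu D_-u=\bar\nu\big((P-\kappa)g-B\varphi\big)$.

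The function $v=Zu=D_-u+B\bar zu$ solves $Hv=0$. With $\zeta=\bar z\nu=x\cdot\nu-i\,x\cdot\mathbf t$, its boundary data are

$$v=\bar\nu\,(g+B\zeta\varphi),\qquad(D_\nu-\lambda)v=\bar\nu\,(P-\kappa-\lambda)g .$$

Since $\lambda$ is the lowest eigenvalue,

$$0\le Q_B(v)-\lambda\|v\|^2_{L^2(\partial\Omega)}=\langle(P-\kappa-\lambda)g,g\rangle+B\operatorname{Re}\langle g,(P-\kappa-\lambda)(\zeta\varphi)\rangle .$$

We have $-i\zeta'=\kappa\zeta-1$, so $(P-\kappa-\lambda)(\zeta\varphi)=\zeta(P-\lambda)\varphi-\varphi$. Moreover

$$g\,\overline{(P-\lambda)\varphi}=|P\varphi|^2-\lambda^2|\varphi|^2+i\lambda(|\varphi|^2)' .$$

By (6.3), the real part above equals $2B\dot Q-\langle g,\varphi\rangle$. This proves (6.2). ∎

### 6.2 The minimiser on the holes

Let $\Gamma_0=\partial\mathbb D$ and $\Gamma_1=\partial K$, and write $\varphi=(\varphi_0,\varphi_1)$ accordingly. Put

$$r_1=\max_K|x|\in(0,1),\qquad p=\frac{1-r_1^2}{2r_1}.$$

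Let $I$ be the set of the two consecutive integers $n$ with $\delta_n\in\{\vartheta,\vartheta-1\}$. Decompose

$$\varphi_0=\sum_{n\in I}d_ne^{in\theta}+\psi,$$

where $\psi$ contains the other Fourier modes.

**Lemma 8.** For large $B$, $\varphi_1\ne0$ and

$$\|(P+pB)^l\varphi_1\|=o(B^l)\,\|\varphi_1\|\quad(l=1,2),\qquad\|\langle X\rangle^N\psi\|\le C_N\varepsilon^N\|\varphi_1\|\quad(N\ge0).$$

*Proof.* Write $h=O_\infty(m)$ if $\|\langle X\rangle^Nh\|\le C_N\varepsilon^Nm$ for all $N$. Let $\Lambda_{ij}$ be the blocks of $\Lambda$, and let $\Lambda^{\mathbb D}$ be the operator of the disk. By (1.2), each of $\Lambda_{01}$, $\Lambda_{10}$ and $\Lambda_{00}-\Lambda^{\mathbb D}$ maps any $h$ to $O_\infty(\|h\|)$.

*Step 1: spectral gaps.* Testing $\mathfrak h$ on $\Gamma_0$ in (1.4) gives $\lambda\le a\sqrt B-c_1+(a/4-c_2)\varepsilon+o(\varepsilon)$. We claim

$$\sigma_n-\lambda\ge a\varepsilon/2\quad(n\notin I),\qquad\Lambda_{11}-\lambda\ge a\varepsilon/2 .\tag{6.4}$$

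The first bound follows from (3.7). For the second, apply Section 4 to $\Gamma_1$. The claim is immediate if $\max_{\Gamma_1}\kappa<1$. Otherwise, note that an arc of curvature $1$ inside $\mathbb D$ has length less than $\pi$. Apply the Dirichlet Poincaré inequality on each interval where a test function is nonzero. It shows that the form (4.4) is bounded below by $a-c_2$, which gives the claim.

*Step 2: the disk solution on $\Gamma_1$.* Put

$$w=\sum_{n\in I}d_nv_n(r)e^{in\theta},\qquad M=\sum_{n\in I}|d_n|\,v_n(r_1),\qquad J=\varepsilon(P+pB)\ \text{ on }\Gamma_1 .$$

We show that, for all $k$,

$$\|J^kw\|_{\Gamma_1}+\varepsilon^2\|J^kD_\nu w\|_{\Gamma_1}\le C_kM,\qquad\|w\|_{L^2(K)}\ge cB^{-2}M .\tag{6.5}$$

The function $v_n$ is a multiple of $r^ne^{-Br^2/4}\,{}_1F_1(\frac12;n+1;Br^2/2)$ [HN, Section 2.1]. By its power series, the logarithmic derivative of this ${}_1F_1$ lies in $[0,1]$. Hence $|rv_n'/v_n-n|\le Br^2/2$.

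For $n\in I$ we have $n=B/2+O(\sqrt B)$. Together with the differential equation, this gives

$$v_n(r)\le e^{-cB(r_1-r)}v_n(r_1)\quad(r\le r_1),\qquad|v_n^{(l)}|\le C_lB^lv_n\quad(r_1/2\le r\le r_1).$$

By interior elliptic estimates, $w$ and its derivatives are $O(e^{-cB}M)$ on $\{r\le r_1/2\}$.

On the part of $\Gamma_1$ where $r\ge r_1/2$, put $\rho(s)=r_1-r(s)$. This function is smooth and nonnegative, so $\rho'^2\le C\rho$. We have

$$e^{-in\theta}Je^{in\theta}=-i\varepsilon\partial_s+\varepsilon(n-B/2)\theta'+q/\varepsilon,\qquad q=\tfrac12(1-r^2)\theta'+p .$$

Near the zeros of $\rho$, the curve $\Gamma_1$ runs clockwise, so $\theta'=-(1-\rho'^2)^{1/2}/r$. Therefore $|q|\le C\rho$.

Consider finite sums of functions

$$\beta\,(\rho'/\varepsilon)^i\,(q/\varepsilon)^j\,B^{-l}v_n^{(l)}(r)\,e^{in\theta},$$

where $\beta$ and each of its $s$-derivatives are bounded uniformly in $B$. This class is stable under $J$. It contains $v_ne^{in\theta}$ and $\varepsilon^2D_\nu(v_ne^{in\theta})$. Each term is bounded by

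$$C(1+B\rho)^{i+j}e^{-cB\rho}\,v_n(r_1)\le C'v_n(r_1).$$

This proves the first part of (6.5).

The set $K$ contains a disk tangent to $\{r=r_1\}$, at an angle $\theta_1$ say. For large $B$ it therefore contains

$$\{1/B<r_1-r<2/B,\ \ |\theta-\theta_1|<1/B\}.$$

On this set $v_n(r)\ge c\,v_n(r_1)$. For all $z_0,z_1\in\mathbb C$,

$$\int_{|\theta-\theta_1|<1/B}|z_0+z_1e^{i\theta}|^2\,d\theta\ge cB^{-3}\big(|z_0|^2+|z_1|^2\big).$$

The second part of (6.5) follows.

*Step 3: upper bounds.* Let $\eta=\varphi_1-w|_{\Gamma_1}$, so that $u-w=E(\psi,\eta)$. Take the normal derivative on $\Gamma_0$ and project onto the modes outside $I$. This gives $(\Lambda^{\mathbb D}-\lambda)\psi=O_\infty(\|\psi\|+\|\eta\|)$. By (6.4), $\psi=O_\infty(\|\eta\|)$.

Put $\mathcal G=\Lambda_{11}-\lambda$. The normal derivative on $\Gamma_1$ gives

$$\mathcal G\eta=\lambda w-D_\nu w+O_\infty(\|\eta\|).$$

By (6.4) and (6.5), $\|\eta\|\le C\varepsilon^{-3}M$ and $\|J^k\mathcal G\eta\|\le C_k\varepsilon^{-2}M$.

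For $k\ge1$ put $\mathcal G_k=\sum_{l\le k+1}\varepsilon^{l-1}L_l-\lambda$. Since $J=p/\varepsilon-X$, (1.2) gives

$$\|\mathcal G-\mathcal G_k\|\le C\varepsilon^2,\qquad\|J^k(\mathcal G-\mathcal G_k)\|\le C\varepsilon .$$

The operator $J$ commutes with functions of $X$, and $[J,\beta]=-i\varepsilon\beta'$. So all iterated commutators of $J$ with $\mathcal G_k$ are $O(\varepsilon)$. Therefore

$$\frac{a\varepsilon}2\|J^k\eta\|\le\|\mathcal GJ^k\eta\|\le\|J^k\mathcal G\eta\|+C\varepsilon\sum_{l<k}\|J^l\eta\|+C\varepsilon^2\|J^k\eta\| .$$

By induction on $k$, and by (6.5),

$$N_k:=\|\langle J\rangle^k\varphi_1\|\le C_k\varepsilon^{-3}M,\qquad\psi=O_\infty(M).\tag{6.6}$$

In particular $M>0$, because $\varphi\ne0$.

*Step 4: a lower bound.* Extend $u$ to $\tilde u\in H^2(\mathbb D)$ by lifting its Cauchy data $u=\varphi_1$, $D_\nu u=\lambda\varphi_1$ into $K$. By the trace theorem we can arrange

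$$\|\tilde u\|_{H^2(K)}\le CB\|\varphi_1\|_{H^2(\Gamma_1)}\le CB^3N_2 .$$

Then $\|H\tilde u\|_{L^2(\mathbb D)}\le CB^5N_2$. The function $\tilde u-w$ has boundary value $\psi$ on $\Gamma_0$. So (2.1) and (2.4), applied in $\mathbb D$, give

$$\|\tilde u-w\|_{L^2(\mathbb D)}\le CB^4N_2+C\|\psi\| .$$

Restrict to $K$, and use (6.5) and (6.6). We obtain $M\le CB^6N_2$. Hence $\varphi_1\ne0$, and $N_k\le C_kB^8N_2$ for every $k$.

Hölder's inequality $N_2\le N_0^{1-2/k}N_k^{2/k}$ now gives $N_2\le C_kB^{16/(k-2)}N_0$. Taking $k=66$,

$$N_2\le CB^{1/4}\|\varphi_1\| .$$

Since $P+pB=\sqrt B\,J$, the first estimate of the lemma follows. The second follows from $\psi=O_\infty(M)$ and $M\le CB^7\|\varphi_1\|$. ∎

### 6.3 End of the proof of Theorem 4

Let $G=\langle g,\varphi\rangle_{\Gamma_0}$, a real number. In (6.1), the circle $\Gamma_0$ contributes

$$\|P\varphi_0\|^2-\lambda^2\|\varphi_0\|^2=\|g\|_{\Gamma_0}^2-2\lambda G .$$

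By Lemma 8, $\Gamma_1$ contributes $O(B^2)\|\varphi_1\|^2$. Hence

$$2B\dot Q\ge-2\lambda G-CB^2\|\varphi_1\|^2 .\tag{6.7}$$

In (6.2), Lemma 8 shows that $\Gamma_1$ contributes $(p^3+o(1))B^2\|\varphi_1\|^2$. On $\Gamma_0$, the form $\langle(\lambda+1-P)g,g\rangle$ is diagonal in Fourier modes. The modes in $I$ have $P=n-B/2<0$, so they contribute nonnegatively. The other modes contribute $o(1)\|\varphi_1\|^2$, by Lemma 8. Hence

$$2B\dot Q\ge G+\tfrac12p^3B^2\|\varphi_1\|^2 .\tag{6.8}$$

Add $2\lambda$ times (6.8) to (6.7):

$$(2\lambda+1)\,2B\dot Q\ge(\lambda p^3-C)\,B^2\|\varphi_1\|^2 .$$

Since $\lambda\to\infty$, the right side is positive for large $B$. This proves eventual strict monotonicity in the remaining case.

**The thin annulus.** The counterexample is the Little–Parks effect, known for the magnetic Laplacian [FS, HK]. Let $\Omega=\{1<r<1+h\}$ with $h\le1/10$.

At $B=2$, the test function $e^{i\theta}$ gives $\lambda_1(2)\le Ch^3$.

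At $B=1$, we have $|n/r-r/2|\ge\frac14$ on $\Omega$ for every integer $n$. By Fourier decomposition and the trace inequality in $r$,

$$Q_1(v)\ge\int_\Omega\Big(|\partial_rv|^2+\tfrac1{16}|v|^2\Big)\ge ch\,\|v\|^2_{L^2(\partial\Omega)} .$$

These constants do not depend on $h$. So $\lambda_1(2)<\lambda_1(1)$ for small $h$. ∎
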